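\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Ran}{\mathbb R_{an}}

\begin{document}

\title{Not model complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Dries conjectured that the real field with all Pfaffian functions is model complete. Lion and Speissegger (2010) asked the same question for the Pfaffian functions over an o-minimal structure with analytic cell decomposition. We show that the answer to their question is no. Over a generic reduct of $\Ran$ of a certain form, a limit of one Pfaffian function is not existentially definable from any Pfaffian functions, on any interval. The case where the base is the real field itself remains open.
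\end{abstract}

\maketitle

\section{Why model completeness?}

Khovanskii's theorem \cite{Kho} bounds the number of components of a set given by Pfaffian equations and inequalities, and so also of its projections. It says nothing about the complement of a projection. In the early 1980s, van den Dries conjectured that complements give nothing new: the expansion of the real field by all Pfaffian functions should be model complete (see \cite{LS,Spe12} for the history). This structure is known to be o-minimal \cite{Wil99}. So is the Pfaffian closure $\mc P(\mc R)$ of any o-minimal expansion $\mc R$ of the real field \cite{Spe99}. Model completeness has been reached by changing the problem in one of two ways:
\begin{itemize}
\item Use fewer functions. Wilkie \cite{Wil96} treats restricted Pfaffian chains and the exponential function.
\item Use more sets. Lion and Speissegger \cite{LS} prove that $\mc P(\mc R)$ is model complete in the language of \emph{nested Rolle leaves}, when $\mc R$ has analytic cell decomposition.
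\end{itemize}
Directly after stating their theorem, Lion and Speissegger record the form of the conjecture which it leaves open:
\begin{quote}
Also, even in the analytic case, we do not know whether the reduct of $\mc P(\mc R)$ generated by all pfaffian functions over $\mc R$ is model complete.
\end{quote}

The closest negative result is due to van Hille, Jones, Kirby and Speissegger \cite{HJKS}. They have announced a \emph{single} Pfaffian chain whose expansion of the real field is not model complete. The question above allows \emph{all} chains in the language, so a counterexample must escape chains of every length, in any number of variables. We give one. The terms in the statement are defined in Section \ref{defs}.

\begin{thm}\label{main}
There are an expansion $\mc R$ of the real field by finitely many restricted analytic functions, and an analytic function $G:(-1,1)\to\m R$, such that:
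\begin{enumerate}
\item $G$ is definable in $(\mc R,h)$, where $h$ is a Pfaffian chain over $\mc R$ on $\m R^4$ with everywhere defined analytic coefficients;
\item there is no open interval over which the graph of $G$ is sub-Pfaffian over $\mc R$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
There is a polynomially bounded o-minimal structure $\mc R$ with analytic cell decomposition\footnote{Every reduct of $\Ran$ which expands the real field has analytic cell decomposition. By Tamm's theorem \cite{DM}, the analytic locus of a definable function equals its $C^k$ locus for some $k$, so it is definable in the reduct.} whose expansion by all Pfaffian functions over $\mc R$ is not model complete. The sub-Pfaffian sets over $\mc R$ are not closed under complement.
\end{cor}

Part (1) of the theorem uses a narrow notion of chain, while part (2) allows $C^1$ coefficients and arbitrary open domains. So the corollary holds whether one asks for analytic or $C^1$ coefficients, and for total functions or functions on definable domains.

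Our starting point is Freitag's proof that the $j$-function is not Pfaffian \cite{Fre}, developed further in \cite{FJN}. It shows that a tower of first order equations never reaches a strongly minimal equation of higher order. This obstruction does not survive implicit definitions, and we exploit that failure. Two Pfaffian functions of three variables can cut out a curve $\Gamma$ which no chain in one variable parametrizes. Our $G$ is an integral along such a curve. It is a limit of integrals of a closed form on a larger leaf, and those integrals are Pfaffian. On the other hand, a chain in several variables can be evaluated by solving its equations along line segments. We show that finitely many segments never carry enough information to evaluate $G$.

Theorem \ref{main} does not settle van den Dries's original conjecture, in which $\mc R$ is the real field. It shows that a proof of that conjecture must use more about the real field than o-minimality, polynomial boundedness and analytic cell decomposition. We return to this in Subsection \ref{last}.

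\section{Sub-Pfaffian}\label{defs}

Let $\mc R$ be an o-minimal expansion of the real field. Definable sets may use real parameters, but formulas have none. We use cell decomposition and definable choice \cite{vdD} without comment.

\begin{defn}
A $C^1$ map $h=(h_1,\dots,h_l)$ on a nonempty open set $U\subseteq\m R^n$ is a \emph{Pfaffian chain over $\mc R$} if
$$\frac{\partial h_i}{\partial b_j}(b)=g_{ij}\big(b,h_1(b),\dots,h_i(b)\big),$$
where each $g_{ij}$ is an $\mc R$-definable $C^1$ function on an open set containing the graph of $(h_1,\dots,h_i)$. The \emph{expansion of $\mc R$ by all Pfaffian functions} has a predicate for each $\mc R$-definable set and for the graph of each chain with $\mc R$-definable domain.\footnote{Some condition on domains is needed here, since every open set is the domain of a constant function.}
\end{defn}

\begin{defn}
A set is \emph{sub-Pfaffian over $\mc R$} if it has the form
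$$\{u:\ (u,b,h(b))\in D\text{ for some }b\in U\},$$
where $D$ is $\mc R$-definable and $h$ is a Pfaffian chain over $\mc R$ on any open set $U$.
\end{defn}

Two chains in disjoint variables form a chain on the product of their domains. So sub-Pfaffian sets are closed under finite unions, finite intersections and projections. If $U$ is $\mc R$-definable, then the graph of $h$ and its complement are both sub-Pfaffian. Thus every existentially definable set in the expansion is sub-Pfaffian, and Corollary \ref{cor} follows from Theorem \ref{main}.

We need three results from the literature.

\begin{fact}[\cite{Gab}]\label{gab}
Take a family of functions, each analytic near a cube $[0,1]^n$, which is closed under partial differentiation. Restrict them to their cubes and extend by zero. The expansion of the real ordered field by these functions is model complete.
\end{fact}

\begin{fact}[\cite{Spe99}]\label{spe}
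The structure $\mc P(\Ran)$ is o-minimal. It defines $\exp$, and it defines the restriction to a compact interval of any Pfaffian chain over $\Ran$ in one variable.
\end{fact}

\begin{fact}[{\cite[\S3]{DMM}; see also \cite[\S9]{DS}}]\label{val}
Let $\Ran\preceq K\preceq K'$, where $K'$ is the definable closure of $K$ and one element $y$. Let $v$ be the valuation whose ring is the convex hull of $\m R$. If $v(K'^\times)\ne v(K^\times)$, then $v(y-a)\notin v(K^\times)$ for some $a\in K$.
\end{fact}

The next two lemmas are of a familiar kind. The second is a $C^1$ version of the desingularization arguments in \cite{Wil96,JW}.

\begin{lem}\label{smooth}
Let $g(s,y)$ be $\mc R$-definable on a product $D\times B$ of open sets, and suppose that each $g(s,\cdot)$ is $C^1$. Then $g$ is $C^1$ on $D'\times B$ for some dense open $D'\subseteq D$.
\end{lem}

\begin{proof}
We may discard nowhere dense definable sets of parameters $s$. After doing so, the following hold for any given definable function.
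\begin{itemize}
\item[(a)] If it is continuous in $y$ for each $s$, then it is continuous \cite[Ch.~6, \S2]{vdD}.
\item[(b)] If $k(s,r)\to k(s,0)$ as $r\to0^+$, then $\partial_sk(s,r)\to\partial_sk(s,0)$.
\end{itemize}
For (b), each partial derivative has a limit in $[-\infty,\infty]$, and the convergence is locally uniform by (a). The mean value theorem then identifies the limit.

By (a), we may assume that $g$ and $\partial_yg$ are continuous. Suppose that $y(s)$ and $g(s,y(s))$ are differentiable in $s$. The mean value theorem in $y$ shows that $\partial_sg$ exists at $(s,y(s))$, with
\begin{equation}\label{chainrule}
\partial_sg(s,y(s))=\partial_s\big[g(s,y(s))\big]-\partial_yg(s,y(s))\,\partial_sy(s).
\end{equation}
This applies, for almost all $s$, to any definable choice of $y(s)$. So we may assume that $\partial_sg$ exists everywhere.

Suppose that $\partial_sg(s,\cdot)$ is discontinuous for an open set of $s$. Choose points $y(s,r)\to y(s,0)$ definably to witness this. Apply \eqref{chainrule} to $y(\cdot,r)$, and apply (b) to $y(s,r)$ and $g(s,y(s,r))$. We get $\partial_sg(s,y(s,r))\to\partial_sg(s,y(s,0))$ for almost all $s$, a contradiction. Now (a) applies to $\partial_sg$.
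\end{proof}

\begin{lem}\label{implicit}
Suppose that the graph of a function $G$ on an open interval is sub-Pfaffian over $\mc R$. Then there are a chain $h$ on some $U\subseteq\m R^n$, a $C^1$ arc $b(x)$ in $U$ defined on a subinterval, and an $\mc R$-definable $C^1$ map $E$ from an open set to $\m R^{n+1}$, such that
$$E\big(x,G(x),b(x),h(b(x))\big)=0$$
and the derivative of $E(x,v,b,h(b))$ with respect to $(v,b)$ is invertible along this arc.
\end{lem}

\begin{proof}
Let $h$ and $D$ present the graph, and let $L$ be the manifold of all points $(x,v,b,y)$ with $b\in U$ and $y=h(b)$. Choose an $\mc R$-definable $Y\subseteq D$ of least dimension such that $x$ takes uncountably many values on $Y\cap L$. We may assume that $Y$ is a $C^2$ cell on which the $g_{ij}$ are defined.

Let $\Delta\subseteq TY$ be the common kernel of the forms $dy_i-\sum_jg_{ij}\,db_j$, and let $\Delta_0=\Delta\cap\ker dx$. Passing to an open subcell, we may assume that both have constant rank, and so are $C^1$. By uniqueness for ordinary differential equations, a curve tangent to $\Delta$ which starts in $L$ stays in $L$ for a short time.

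Suppose that $\Delta_0\ne0$. Then through each point of $Y\cap L$ there is a nonconstant $C^1$ curve in $Y\cap L$ on which $x$ is constant. On it $v=G(x)$ and $y=h(b)$, so some $b_j$ takes a rational value $r$ with nonzero derivative. One pair $(j,r)$ occurs for uncountably many $x$. The subset of $Y$ where $b_j=r$ and $db_j|_{TY}\neq0$ then contradicts the choice of $Y$. So $\Delta_0=0$.

If $\Delta=0$, then $Y\cap L$ is discrete, and hence countable. So $\Delta$ is a line field on which $dx\ne0$. Its integral curve through a point of $Y\cap L$ gives the arc. Near that point, $Y$ is the zero set of a definable $C^1$ submersion. Since $\Delta_0=0$, some $n+1$ of its components form a suitable $E$.
\end{proof}

\section{Definable}\label{example}

Write points of $\m R^7$ as $p=(q,w,\rho,\sigma)$, with $q\in\m R^3$ and $w\in\m R^2$. Put
$$Q=[-1,1]^3,\qquad S=\{p:\ q\in Q,\ \ |w_1|,|w_2|\le\rho\le1,\ \ \rho^2\le\sigma\le\rho\}.$$
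The part of $S$ where $\rho=0$ is $Q\times\{0\}$. Fix a polynomial map $\pi$ over $\m Q$ from $[0,1]^7$ onto $S$.

Let $\m B$ be the separable Banach space of pairs $\Phi=(f,F)$, where $f=(f_1(q),f_2(q))$ and $F=F(p)$ are real power series whose coefficients have finite norm $\sum|c_\alpha|2^{|\alpha|}$. Let $\m P_N\subset\m B$ consist of the polynomial pairs of degree at most $N$. To $\Phi$ we attach the vector fields
$$\xi_i=\frac{\partial}{\partial q_i}+\sum_{k=1}^2\frac{\partial f_k}{\partial q_i}\frac{\partial}{\partial w_k}\quad(i=1,2,3),\qquad
\xi_4=\rho\frac{\partial}{\partial\rho}+\sqrt2\,\sigma\frac{\partial}{\partial\sigma}.$$
All four annihilate the functions
$$c_1=w_1-f_1(q),\qquad c_2=w_2-f_2(q),\qquad c_3=\sigma\rho^{-\sqrt2},$$
the last of which is defined for $\rho>0$.

\begin{defn}
The \emph{basic functions} of $\Phi$ are the six functions $\partial f_k/\partial q_i$ and the four functions $\xi_iF$. The structure $\mc R_\Phi$ is the real ordered field with their compositions with $\pi$, and all partial derivatives of these compositions, restricted to $[0,1]^7$.
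\end{defn}

The language is countable and does not depend on $\Phi$. Each $\mc R_\Phi$ is a reduct of $\Ran$ generated by ten functions, and it is model complete by Fact \ref{gab}. It defines $df$ on $Q$ and the $\xi_iF$ on $S$. We have not put $f$ or $F$ in the language.

Let $\m U$ be a small open ball in $\m B$ about $\big((q_2/4,q_3/4),0\big)$. For $\Phi\in\m U$ we have $|f_k|<1/2$ on $Q$. Moreover, $\Gamma=\{q\in Q:f(q)=0\}$ is an analytic arc $\gamma(x)=(x,\gamma_2(x),\gamma_3(x))$ with $|\gamma_2|,|\gamma_3|<1$, and it depends smoothly on $\Phi$. Our function is
$$G_\Phi(x)=F(\gamma(x),0,0,0),\qquad -1<x<1.$$

\begin{prop}\label{definable}
For every $\Phi\in\m U$, part (1) of Theorem \ref{main} holds for $\mc R_\Phi$ and $G_\Phi$.
\end{prop}

\begin{proof}
Let $\kappa(t)=\frac12+\frac{t}{2\sqrt{1+t^2}}$, a semialgebraic analytic diffeomorphism from $\m R$ to $(0,1)$. Map $(t,\tau,y_1,y_2,y_3)\in\m R^3\times\m R\times\m R^3$ into the interior of $S$ by
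\begin{align*}
q_i&=2\kappa(t_i)-1,& w_k&=\kappa(y_k)-\tfrac12,\\
\rho&=\sqrt{w_1^2+w_2^2+\kappa(\tau)/2},& \sigma&=\rho^2+\kappa(y_3)(\rho-\rho^2).
\end{align*}
The conditions $w=f(q)$ and $\sigma=\rho^{\sqrt2}$ determine analytic functions $y_i=h_i(t,\tau)$ on $\m R^4$. Let $h_4$ be the value of $F$ at the resulting point of $S$. Then
$$dw_k=df_k,\qquad d\sigma=\sqrt2\,\sigma\frac{d\rho}{\rho},\qquad dh_4=\sum_{i=1}^3(\xi_iF)\,dq_i+(\xi_4F)\frac{d\rho}{\rho}.$$
Solving successively for $dh_1,\dots,dh_4$ gives a triangular system. Its coefficients are $\mc R_\Phi$-definable, analytic and everywhere defined. Finally,
$$G_\Phi(x)=\lim_{\tau\to-\infty}h_4(t,\tau),$$
where $t$ is the unique point at which $q_1=x$ and $h_1=h_2=0$.
\end{proof}

\section{Not sub-Pfaffian}

We show that part (2) of Theorem \ref{main} holds for all $\Phi$ in a comeagre subset of $\m U$. Generic functions have been used before to produce o-minimal counterexamples; see for instance \cite{LG}.

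\subsection{A formula sees only finitely many points}

\begin{defn}
Call $\Phi$ \emph{generic} if the following hold for every $N$.
\begin{itemize}
\item[(G1)] Each sentence true in $\mc R_\Phi$ is true in $\mc R_{\Phi+\phi}$ for all small $\phi\in\m P_N$.
\item[(G2)] Suppose that a formula defines in $\mc R_\Phi$ a $C^1$ map $g_\Phi$ on a rational open box $B$. Then $(\phi,z)\mapsto g_{\Phi+\phi}(z)$ is defined and $C^1$ on $W\times B$, for some neighborhood $W$ of $0$ in $\m P_N$.
\end{itemize}
\end{defn}

Since $\m P_N$ has a closed complement in $\m B$, the Kuratowski--Ulam theorem \cite[8.41]{Kec} gives the following test. \emph{A subset of $\m B$ with the Baire property is meagre if, for some $N$, it meets each coset of $\m P_N$ in a meagre subset of that coset.}

\begin{lem}\label{generic}
For each formula $\theta$, the set $\{(\Phi,u):\mc R_\Phi\models\theta(u)\}$ is Borel. The generic $\Phi$ form a comeagre Borel set.
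\end{lem}

\begin{proof}
Let $\mc R^+_\Phi$ be the real ordered field with $f$, $F$ and all their derivatives, restricted to $[-1,1]^7$. It is o-minimal. It defines the family $(\mc R_{\Phi+\phi})_{\phi\in\m P_N}$ by formulas which do not depend on $\Phi$.

Truth in $\mc R_\Phi^+$ is Borel in $(\Phi,u)$, by induction on formulas. For an existential quantifier, the sections are finite unions of points and intervals, and so are $\sigma$-compact. The projection is therefore Borel by the Arsenin--Kunugui theorem \cite[18.18]{Kec}. This proves the first assertion.

Each of the countably many instances of (G1) and (G2) is a sentence about $\mc R_\Phi^+$, so it fails on a Borel set. In each coset of $\m P_N$ this set is nowhere dense. For (G1), it lies in the boundary of a definable set. For (G2), use Lemma \ref{smooth} as well.
\end{proof}

Say that a polynomial pair $\phi$ is \emph{$K$-invisible at $p$} if, for all $\epsilon\in\m R$, the basic functions of $\Phi+\epsilon\phi$ and of $\Phi$ have the same $K$-jets at $p$. We will use two kinds of example:
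\begin{itemize}
\item $\phi=(\psi,0)$, where $d\psi$ has zero $K$-jet at $p$;
\item $\phi=(0,\varphi)$, where each $\xi_i\varphi$ has zero $K$-jet at $p$.
\end{itemize}

\begin{lem}\label{local}
Let $\Phi$ be generic and let $\theta(u)$ be a formula. There are $K$ and $\mc R_\Phi$-definable maps $p_1,\dots,p_K:\theta(\mc R_\Phi)\to S$ with the following property. If $\mc R_\Phi\models\theta(u)$ and $\phi$ is $K$-invisible at each $p_\nu(u)$, then $\mc R_{\Phi+\epsilon\phi}\models\theta(u)$ for all small $\epsilon$.
\end{lem}

We call the points $p_\nu(u)$ the \emph{witnesses} of $\theta$ at $u$.

\begin{proof}
By Fact \ref{gab}, $\theta(u)$ is equivalent in $\mc R_\Phi$ to a formula $\exists z\,\theta'(u,z)$ with $\theta'$ quantifier free. We may assume that the analytic function symbols in $\theta'$ are applied only to tuples of variables from $z$. By (G1), the equivalence also holds in $\mc R_{\Phi+\epsilon\phi}$ for small $\epsilon$.

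Let $K$ bound the number of these tuples and the orders of the derivatives in $\theta'$. Choose $z$ definably in $u$. Take as witnesses the images under $\pi$ of those tuples which lie in the cube, and pad the list with the origin. Each term of $\theta'(u,z)$ then has the same value for $\Phi+\epsilon\phi$ as for $\Phi$.
\end{proof}

\begin{lem}\label{noarc}
Let $\Phi$ be generic, and let $\Lambda$ be a nonzero linear form on $\m R^2$. Then $\Lambda\circ f$ is not constant on any nonconstant $\mc R_\Phi$-definable $C^1$ arc in $Q$.
\end{lem}

\begin{proof}
Suppose that it is constant on an arc from $q^0$ to $q^1\ne q^0$, defined with parameters $a$. Some formula $\theta(a,\Lambda,q^0,q^1)$ says that $a$ defines a $C^1$ arc in $Q$ from $q^0$ to $q^1$ along which $\Lambda\circ df$ vanishes.

By Hermite interpolation, choose a polynomial map $\psi:\m R^3\to\m R^2$ such that $d\psi$ has zero $K$-jet at the witnesses and $\Lambda\psi(q^0)\ne\Lambda\psi(q^1)$. By Lemma \ref{local}, the function $\Lambda\circ(f+\epsilon\psi)$ takes equal values at $q^0$ and $q^1$ for all small $\epsilon$. This is a contradiction.
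\end{proof}

Now let $g=g_\Phi$ be as in (G2). Let $p_\nu(z)$ be the witnesses of its defining formula at $(z,g(z))$. For a polynomial $\varphi$ on $\m R^7$, put
$$\delta_\varphi g(z)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}g_{\Phi+\epsilon(0,\varphi)}(z),\qquad
J_z\varphi=\big(\partial^\alpha(\xi_i\varphi)(p_\nu(z))\big)_{|\alpha|\le K,\ i\le 4,\ \nu\le K}.$$

\begin{lem}\label{variation}
Let $\Phi$ be generic. There is an $\Ran$-definable function $M$ such that $|\delta_\varphi g(z)|\le M(z)\,|J_z\varphi|$ for all $z$ and all polynomials $\varphi$.
\end{lem}

\begin{proof}
By (G2), $\delta_\varphi g(z)$ is linear in $\varphi$. By Lemma \ref{local}, it vanishes when $J_z\varphi=0$. So it is a linear function of $J_z\varphi$. By Hermite interpolation, every value of $J_z$ is attained in degree at most some $N$ which depends only on $K$. Let $M(z)$ be the least nonnegative constant that works in degree at most $N$.
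\end{proof}

\subsection{The curve $\Gamma$ isn't Pfaffian}

Call a curve \emph{traceable over $\mc R$} if it has the form $t\mapsto\Pi(t,h(t))$, where $h$ is a Pfaffian chain over $\mc R$ on an open interval and $\Pi$ is an $\mc R$-definable map. We do not ask that $\Pi$ be continuous.

The next proof follows the shortest chain argument of \cite{Fre}, with Lemma \ref{noarc} in the role of strong minimality.

\begin{prop}\label{notrace}
Let $\Phi$ be generic. No injective curve $q(t)$ in $Q$ on which $f$ is constant is traceable over $\mc R_\Phi$.
\end{prop}

\begin{proof}
Take a counterexample $q(t)=\Pi(\eta(t))$, where $\eta(t)=(t,h_1(t),\dots,h_l(t))$ and $l$ is as small as possible. Write $h_i'=g_i(t,h_1,\dots,h_i)$. We may shrink the interval at will.

No subarc of $\eta$ lies in an $\mc R_\Phi$-definable set with empty interior. Otherwise, by cell decomposition and Fact \ref{spe}, some $h_i$ would on a subinterval be a definable $C^1$ function of $(t,h_1,\dots,h_{i-1})$, with open domain. Substituting this function would shorten the chain. By Fact \ref{spe} again, a definable condition which holds on a subarc therefore holds on a neighborhood of a smaller subarc.

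So we may assume that $\Pi$ is a $C^2$ map from a box around $\eta$ into $Q$. Put $u=f\circ\Pi$ and $X=\partial_t+\sum_ig_i\partial_{y_i}$. The derivatives of $u$ are definable, and $Xu=0$ along $\eta$. So we may assume that $Xu=0$ on the box.

If $l=0$, then $q(t)$ already contradicts Lemma \ref{noarc}. If $l>0$, differentiate with respect to $y_l$. Only $g_l$ depends on $y_l$, so
$$X(\partial_{y_l}u)=-(\partial_{y_l}g_l)\,\partial_{y_l}u.$$
Hence along $\eta$ the vector $\partial_{y_l}u\in\m R^2$ stays in the kernel of one nonzero linear form $\Lambda$. This condition is definable, so it holds on a smaller box. Thus $\Lambda\circ f$ is constant on the image under $\Pi$ of each segment in the $y_l$ direction. By Lemma \ref{noarc}, $\Pi$ does not depend on $y_l$ there, and we can drop $h_l$ from the chain.
\end{proof}

\subsection{There is no detour either}

Two points of $\Gamma\times\{0\}$ are also joined by paths which leave $\rho=0$ along a curve $\sigma=c\rho^{\sqrt2}$, travel in the leaf used in Proposition \ref{definable}, and come back. The irrational exponent prevents a chain from following such a path to its ends.

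\begin{prop}\label{rational}
Let $k(t)$ be a real-valued function traceable over $\Ran$, and let $t_0$ lie in the domain of the chain. On each side of $t_0$, either $k$ vanishes near $t_0$, or $k(t)\sim c|t-t_0|^r$ with $c\ne0$ and $r\in\m Q$.
\end{prop}

\begin{proof}
Take $t_0=0$ and $t\to0^+$. The germs of functions definable in $\mc P(\Ran)$ form a Hardy field which is an elementary extension of $\Ran$. Let $K_i$ be the $\Ran$-definable closure of $t,h_1,\dots,h_i$ in this field. It is closed under differentiation. Normalize the valuation by $v(t)=1$. Then $v(K_0^\times)=\m Q$ by Puiseux expansion, and we must show that $v(K_i^\times)=\m Q$ for all $i$.

Suppose that $i$ is the first failure. By Fact \ref{val}, there is $a\in K_{i-1}$ such that $d=h_i-a$ has $v(d)\notin\m Q$. Since $h_i$ is bounded, an unbounded $d$ would have $v(d)=v(a)$. Also $v(d)\ne0$, so $d\to0$. Then $\log|d|$ is unbounded, so $|d'/d|\to\infty$.

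The coefficient $g_i$ is Lipschitz near $(0,h_1(0),\dots,h_i(0))$. Therefore
$$d'=e+O(d),\qquad\text{where } e=g_i(t,h_1,\dots,h_{i-1},a)-a'\in K_{i-1}.$$
So $d'\sim e\sim ct^r$ with $r\in\m Q$. As $d\to0$, integration gives $r>-1$ and $v(d)=r+1$, a contradiction.
\end{proof}

Together, the two propositions let us change $F$ at a point of $Q\times\{0\}$ without changing the basic functions near any given traceable curves.

\begin{prop}\label{bump}
Let $\Phi$ be generic. Let $Z\subseteq S$ be the closure of a finite union of points and of curves traceable over $\mc R_\Phi$, each restricted to a compact subinterval of the domain of its chain. Let $o_1,\dots,o_k$ be distinct points of $Z$ with $\rho=0$, and fix $j$. Then there is a $C^\infty$ function $\varphi_*$ on $\m R^7$ such that
\begin{itemize}
\item $\xi_1\varphi_*,\dots,\xi_4\varphi_*$ vanish on a neighborhood of $Z$;
\item $\varphi_*(o_j)=1$, and $\varphi_*(o_i)=0$ for $i\ne j$.
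\end{itemize}
\end{prop}

\begin{proof}
The compact set $Z$ is definable in $\mc P(\Ran)$ and has dimension at most one. So it is a finite graph. We take its edges to be open arcs with distinct endpoints, and we include the $o_i$ among its vertices. After subdividing, on each edge $\rho$ is either zero or everywhere positive. We may also assume that each of $c_1,c_2$, and $c_3$ if $\rho>0$, is constant or strictly monotone on the edge.

We claim that on each edge $e$ ending at $o_j$, one of these functions is strictly monotone. Suppose that all are constant.

If $\rho=0$ on $e$, then $e\subseteq Q\times\{0\}$ and $f$ is constant on $e$. One of our curves maps an interval injectively into $e$. This contradicts Proposition \ref{notrace}.

If $\rho>0$ on $e$, then $\sigma=c\rho^{\sqrt2}$ on $e$, and $c>0$ because $\sigma\ge\rho^2$. By compactness and o-minimality, one of our curves tends to $o_j$ within $e$ as $t$ tends to some $t_0$ from one side. By Proposition \ref{rational}, both $\rho$ and $\sigma$ tend to zero like rational powers of $|t-t_0|$. This is impossible, and the claim follows.

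We now prescribe the germ of $\varphi_*$ at each point of $Z$. It is $1$ at $o_j$. It is $0$ at the other vertices and on edges which do not end at $o_j$. On an edge $e$ ending at $o_j$, choose $c_\nu$ strictly monotone on $e$ and use the germ of $\chi\circ c_\nu$. Here $\chi$ is smooth and locally constant outside a compact subinterval of $c_\nu(e)$, with value $1$ on the side of $o_j$ and $0$ on the other side.

These germs agree locally along $Z$, so they come from a smooth function on a neighborhood of $Z$. Each germ is annihilated by the $\xi_i$. Multiply by a cutoff function which equals $1$ near $Z$.
\end{proof}

\subsection{Overdetermined systems}

Perturbing $\Phi$ may destroy the integrability of a chain in several variables. So we evaluate chains along line segments, where no integrability is needed.

\begin{defn}
A \emph{scheme} consists of:
\begin{itemize}
\item rational open boxes $A\subseteq\m R^m$, $B\subseteq\m R^n$, $C\subseteq\m R^l$ and $I\times I'\subseteq(-1,1)\times\m R$;
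\item a rational point $b^0\in B$ and distinct rationals $x_1,\dots,x_k\in I$, where $k=m+l+1$;
\item formulas for an $l\times n$ matrix $g(a,b,y)$ on $A\times B\times C$, and for a map $E(a,x,v,b,y)$ from $A\times I\times I'\times B\times C$ to $\m R^{n+1}$.
\end{itemize}
\end{defn}

There are countably many schemes. Suppose that $\Phi\in\m U$ and that the formulas of a scheme define $C^1$ maps $g_\Phi$ and $E_\Phi$ in $\mc R_\Phi$. Let $H_\Phi(a,y^0,b)=y(1)$, where
\begin{equation}\label{radial}
y(0)=y^0,\qquad y'(t)=g_\Phi\big(a,\,b^0+t(b-b^0),\,y(t)\big)\,(b-b^0),
\end{equation}
provided that the solution exists in $C$ on $[0,1]$. For $u=(a,y^0,b^1,\dots,b^k)$, put
$$\Psi(\Phi,u)=\Big(E_\Phi\big(a,\,x_j,\,G_\Phi(x_j),\,b^j,\,H_\Phi(a,y^0,b^j)\big)\Big)_{j=1,\dots,k}$$
wherever this makes sense. The system $\Psi(\Phi,u)=0$ has $k(n+1)$ equations in $m+l+kn=k(n+1)-1$ unknowns.

If $\Phi$ is generic and $\Psi(\Phi,u)$ is defined, then for each $N$ the map
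\begin{equation}\label{test}
(\phi,u')\longmapsto\Psi(\Phi+\phi,u'),\qquad\phi\in\m P_N,
\end{equation}
is $C^1$ near $(0,u)$. This follows from (G2) and the $C^1$ dependence of solutions of \eqref{radial} on parameters.

\begin{lem}\label{sard}
Call a generic $\Phi\in\m U$ \emph{exceptional} if, for some scheme and some $N$ and $u$, we have $\Psi(\Phi,u)=0$ and \eqref{test} is a submersion at $(0,u)$. The exceptional $\Phi$ form a meagre set.
\end{lem}

\begin{proof}
Fix the scheme and $N$. By Lemma \ref{generic}, the integral form of \eqref{radial} is a Borel condition on $(\Phi,a,y^0,b)$ and a continuous path $y(\cdot)$. The path is unique, so $\Psi$ is a Borel map with Borel domain \cite[15.1]{Kec}. Its partial derivatives are limits of difference quotients, so they are Borel too. The exceptional set is therefore a projection of a Borel set, and it has the Baire property \cite[21.6]{Kec}.

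Now fix a coset of $\m P_N$. Consider the zeros $(\phi,u)$ of \eqref{test} near which it is a $C^1$ submersion. They form a $C^1$ manifold of dimension $\dim\m P_N-1$. Its projection to the coset is a countable union of compact null sets, and so is meagre. This projection contains the exceptional points of the coset.
\end{proof}

\subsection{The function $G$ isn't sub-Pfaffian}

By Lemmas \ref{generic} and \ref{sard}, the generic $\Phi$ which are not exceptional are comeagre in $\m U$. So Proposition \ref{definable} and the following result prove Theorem \ref{main}.

\begin{thm}
Let $\Phi\in\m U$ be generic. If the graph of $G_\Phi$ over some open interval is sub-Pfaffian over $\mc R_\Phi$, then $\Phi$ is exceptional.
\end{thm}

\begin{proof}
\emph{The scheme.} Take $h$, $E$ and $b(x)$ from Lemma \ref{implicit}, and let $g=(g_{ij})$ be the coefficients of $h$. Choose rational boxes around a point of the arc, small enough that $g$ and $E$ are $C^1$ on them and
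$$B\subseteq U,\qquad h(B)\subseteq C,\qquad b(I)\subseteq B,\qquad G_\Phi(I)\subseteq I'.$$
Define $g$ and $E$ over a tuple $a\in\m R^m$ which is independent for definable closure in $\mc R_\Phi$. Such a tuple lies in no nowhere dense set definable without parameters. So by Lemma \ref{smooth}, $g$ and $E$ are jointly $C^1$ as the parameter ranges over some rational box $A$ containing $a$.

Choose any $b^0$ and $x_1,\dots,x_k$ to complete the scheme. Put $y^0=h(b^0)$, $b^j=b(x_j)$ and $u=(a,y^0,b^1,\dots,b^k)$. Then $H_\Phi(a,y^0,b)=h(b)$ for all $b\in B$, and so $\Psi(\Phi,u)=0$.

The target of $\Psi$ consists of $k$ blocks of size $n+1$. Let $e_j$ have $j$-th block $\partial_vE$, evaluated at the point of the arc over $x_j$, and all other blocks zero. By Lemma \ref{implicit}, the vector $e_j$ and the $n$ columns of $\partial\Psi/\partial b^j$ span the $j$-th block. It is therefore enough to find, for each fixed $j$, polynomials $\varphi_\mu$ with
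\begin{equation}\label{goal}
\delta_{\varphi_\mu}\Psi(\Phi,u)\longrightarrow e_j\qquad(\mu\to\infty).
\end{equation}
Indeed, spanning is an open condition, so \eqref{test} is then a submersion for large $N$.

\emph{The witnesses.} Let $K$ be large enough for Lemma \ref{local}, for both $g$ and $E$. Let $p_\nu$ and $M$ be the witnesses and the bound of Lemma \ref{variation} for $g$. For $1\le i\le k$ and $t\in[0,1]$, put
$$z_i(t)=\Big(a,\ b^0+t(b^i-b^0),\ h\big(b^0+t(b^i-b^0)\big)\Big),\qquad P_{i\nu}(t)=p_\nu(z_i(t)).$$
The restriction of $h$ to each of these lines is a chain in one variable, defined on an open interval containing $[0,1]$. So the $P_{i\nu}$ are traceable over $\mc R_\Phi$, and the functions $M(z_i(t))$ are traceable over $\Ran$. By Fact \ref{spe}, all of them are continuous outside a finite set $T\subseteq[0,1]$ containing $0$ and $1$.

Let $Z_0\subseteq S$ be the finite set consisting of:
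\begin{itemize}
\item the values and one-sided limits of the $P_{i\nu}$ at points of $T$;
\item the witnesses for $E$ at the $k$ points where $\Psi(\Phi,u)$ evaluates it;
\item the points $o_i=(\gamma(x_i),0,0,0)$.
\end{itemize}
Let $Z$ be the union of $Z_0$ and the images of the $P_{i\nu}$. It is closed, and Proposition \ref{bump} gives a function $\varphi_*$ for $Z$ and our fixed $j$.

\emph{The perturbation.} Apply Proposition \ref{rational} on each side of each $t_0\in T$. The function $M(z_i(t))$ grows at most like a power of $1/|t-t_0|$. Each $P_{i\nu}(t)$ approaches its limit at least as fast as a positive power of $|t-t_0|$. So there is an integer $R\ge1$ such that
\begin{equation}\label{bounded}
M(z_i(t))\,\operatorname{dist}(P_{i\nu}(t),Z_0)^R\quad\text{is bounded on }[0,1]
\end{equation}
for all $i$ and $\nu$.

Choose polynomials $\varphi_\mu$ converging to $\varphi_*$ in $C^{K+R+1}([-1,1]^7)$. After a correction by Hermite interpolation, they have the same $(K+R+1)$-jets as $\varphi_*$ on $Z_0$. Let $\xi$ be any of $\xi_1,\dots,\xi_4$. Since $\xi\varphi_*$ vanishes near $Z$, Taylor's theorem gives
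$$|\partial^\alpha(\xi\varphi_\mu)(p)|=|\partial^\alpha\big(\xi(\varphi_\mu-\varphi_*)\big)(p)|\le\epsilon_\mu\operatorname{dist}(p,Z_0)^R$$
for $p\in Z$ and $|\alpha|\le K$, where $\epsilon_\mu\to0$.

The map $\Psi$ depends on $F$ through $E$, $H$ and $G$. We take these in turn.
\begin{itemize}
\item The witnesses for $E$ lie in $Z_0$. So $\delta_{\varphi_\mu}E=0$ at the $k$ relevant points, by Lemma \ref{variation}.
\item By Lemma \ref{variation} and \eqref{bounded}, $\delta_{\varphi_\mu}g(z_i(t))\to0$ uniformly on $[0,1]$. The variation of the solution of \eqref{radial} satisfies a linear equation with initial value zero. Its coefficients are continuous and independent of $\mu$, and its inhomogeneous term is $\delta_{\varphi_\mu}g(z_i(t))(b^i-b^0)$. Hence $\delta_{\varphi_\mu}H(a,y^0,b^i)\to0$.
\item We have not perturbed $f$, so $\delta_{\varphi_\mu}G(x_i)=\varphi_\mu(o_i)$. This is $1$ if $i=j$ and $0$ otherwise.
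\end{itemize}
The chain rule now gives \eqref{goal}.
\end{proof}

\begin{rem}
The proof is unchanged if a fixed countable family of restricted analytic functions, with their derivatives, is added to every $\mc R_\Phi$ and $\mc R_\Phi^+$. So every reduct of $\Ran$ generated by countably many restricted analytic functions has an expansion satisfying Corollary \ref{cor}. For example, the base may define the restricted exponential, and the real and imaginary parts of the $j$-function on compact boxes.
\end{rem}

\subsection{The real field}\label{last}

Genericity served two purposes above. It made the formulas of $\mc R_\Phi$ stable under perturbation. It also supplied a definable one-form which is closed along Pfaffian leaves and whose integrals are new. Over the real field such a form would have to be semialgebraic. In dimension at least two, being closed along the leaves is then an overdetermined algebraic condition, and we do not know an example that behaves like ours.

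\begin{problem}
Classify the algebraic one-forms which are closed along the leaves of a Pfaffian chain. Decide whether their integrals can converge, at the boundary, to a function which is nowhere sub-Pfaffian over the real field.
\end{problem}

At the other extreme, $\Ran$ defines every analytic germ, so a counterexample over $\Ran$ could not be local in the way that ours is.

\begin{question}
Is the expansion of $\Ran$ by all Pfaffian functions over $\Ran$ model complete?
\end{question}

\end{document}
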